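# Tiling thresholds for $Y_{k,b}$ and for complete $k$-partite hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Sun and Wang determined the edge density that forces $\alpha n$ disjoint copies of $Y_{3,2}$. We determine this density for $Y_{3,1}$ and for every complete 3-partite 3-graph, for all $\alpha$. For $k\ge4$ we determine it for every $Y_{k,b}$ and every complete $k$-partite $k$-graph, unless the proportion of uncovered vertices lies strictly between $\frac1{3(k+1)}$ and $\frac4{3(k+1)}$. The answer agrees with a conjecture of Lang and disproves the conjecture of Gan, Han, Sun and Wang. We also solve the minimum $d$-degree version for all $1\le d<k$ and all $\alpha$.

## 1. Introduction

Fix integers $1\le s_1\le\dots\le s_k$, and put $S_i=s_1+\dots+s_i$ and $m=S_k$. Let $K$ be the complete $k$-partite $k$-graph with these class sizes. Call a spanning subgraph $F$ of $K$ *rigid* if, for each $i$, every set meeting all edges of $F$ in at least $i$ vertices has size at least $S_i$.

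The $k$-graph $K$ is rigid, since such a set contains $i$ whole classes. The $k$-graph $Y_{k,b}$, consisting of two edges that share $b$ vertices, is also rigid. It has $b$ classes of size 1 and $k-b$ of size 2, and $S_i=\max\{i,2i-b\}$.

Let $\nu(F,H)$ be the largest number of vertex-disjoint copies of $F$ in $H$. For $0\le d<k$ and $0<\alpha<1/m$, let $\mathrm{ex}_d(n,F,\alpha)$ be the largest minimum $d$-degree of an $n$-vertex $k$-graph $H$ with $\nu(F,H)<\alpha n$. For $d=0$ this is the largest number of edges. Put
$$\beta_{r,i}(p)=\Pr(\mathrm{Bin}(r,p)\ge i),\qquad \Theta_r(\alpha)=\max_{1\le i\le r}\beta_{r,i}(\alpha S_i).$$

Take all $k$-sets with at least $i$ vertices in a fixed set of size $\lceil\alpha S_in\rceil-1$. Each copy of a rigid $F$ uses at least $S_i$ vertices of that set. Hence
$$\mathrm{ex}_d(n,F,\alpha)\ge(\Theta_{k-d}(\alpha)+o(1))\binom n{k-d}.\tag{1}$$

### Previous results

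Gan, Han, Sun and Wang [8] conjectured that for $F=Y_{k,b}$ and $d=0$ the extremal density is $\max\{1-(1-\alpha)^k,(m\alpha)^k\}$. They proved this for small $\alpha$, and for $Y_{3,2}$ when $\alpha\le1/7$. Han, Sun and Wang [10] proved it for $Y_{3,2}$ and all $\alpha$.

Lang [13] conjectured that for $d=0$ the right side of (1) is the answer for every spanning $F\subseteq K$. Grosu and Hladký [9] proved the upper bound for $k=2$. Chen, Liu, Sun and Wang [3] disproved Lang's conjecture using a tree that is not rigid. Hou et al. proved it for a class of $F$ when $\alpha$ is sufficiently close to $0$ or $1/m$ (see [12] and the account in [3]).

For matchings, Fu et al. [7] proved a sharp tail inequality that covers $\alpha\le1/(k+1)$; see also [2, 14]. Chi, Sun and Wang [4] then proved the Erdős Matching Conjecture for all sufficiently large matchings. These results concern the case $s_1=\dots=s_k$.

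For almost perfect $K$-tilings with unequal classes, the degree threshold was found by Mycroft [15] for $d=k-1$, and by Han, Zang and Zhao [11] for $(k,d)=(3,1)$.

### New results

Write $u=1-m\alpha$ for the proportion of uncovered vertices.

**Theorem 1.** Let $k\ge3$, let $F$ be rigid and let $0<\alpha<1/m$. Then
$$\mathrm{ex}_0(n,F,\alpha)=(\Theta_k(\alpha)+o(1))\binom nk$$
in each of the following cases:

- (a) $k=3$;
- (b) $\alpha\le1/(m+s_k)$;
- (c) $u\ge\frac4{3(k+1)}$;
- (d) $u\le\frac1{3(k+1)}$;
- (e) $s_k\ge3m/4$.

Case (d) follows quickly from [4]. The other four cases are the new ones. The theorem of [10] is case (a) with class sizes $(1,1,2)$.

**Corollary 2.** The extremal density for $Y_{3,1}$ is
$$\begin{cases}1-(1-\alpha)^3,&0<\alpha\le(15-2\sqrt{15})/55,\\ 27\alpha^2-54\alpha^3,&(15-2\sqrt{15})/55\le\alpha\le27/179,\\ 125\alpha^3,&27/179\le\alpha<1/5.\end{cases}$$
The conjecture of [8] is false for $Y_{3,1}$. For each fixed $b\ge1$, it is also false for all large $k$.

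*Proof.* The formula is Theorem 1(a) with class sizes $(1,2,2)$. At $\alpha=1/7$ it gives $135/343$, while the conjecture gives $127/343$.

For the last statement take $\alpha=1/(2k-b+2)$ and $i=\lfloor k/2\rfloor$. Then $k\alpha S_i=i+O(1)$, so $\beta_{k,i}(\alpha S_i)\to1/2$. The two conjectured terms tend to $1-e^{-1/2}$ and $e^{-1}$, both less than $1/2$. Now use (1). ∎

**Theorem 3.** For every rigid $F$, every $1\le d<k$ and every $0<\alpha<1/m$,
$$\mathrm{ex}_d(n,F,\alpha)=(\Theta_{k-d}(\alpha)+o(1))\binom n{k-d}.$$
In particular, the minimum $d$-degree threshold for almost perfect $F$-tilings is $\Theta_{k-d}(1/m)$.

Both theorems come from a tail inequality for weighted order statistics. In it the $s_i$ may be any positive nondecreasing reals. For $x\in[0,\infty)^k$ with decreasing rearrangement $x_{(1)}\ge\dots\ge x_{(k)}$, put
$$\Phi(x)=\sum_i s_ix_{(i)}=\min_{\pi}\sum_i s_ix_{\pi(i)},$$
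where $\pi$ ranges over permutations.

**Theorem 4.** Let $X_1,\dots,X_k$ be i.i.d. nonnegative random variables with finitely many values and mean at most $\alpha<1/m$. Suppose that (b) holds, or that $k\ge3$ and one of (a), (c), (d), (e) holds. Then
$$\Pr(\Phi(X_1,\dots,X_k)\ge1)\le\Theta_k(\alpha).$$

**What is not proved.** For $d=0$ and $k\ge4$, the interval $1/3<(k+1)u<4/3$ remains open in general.

We use two results from 2026 preprints. Theorem 1(a) and Corollary 2 use neither.

**Theorem A** (Vlassis and Thomas [18]; also stated in [7]). Let $(D_1,\dots,D_{k+1})$ be uniform on the simplex $\{D_i\ge0,\ \sum D_i=1\}$, and put $\kappa(x)=\Pr(\sum_{i\le k}x_iD_i\le1)$. If $X_1,\dots,X_k$ are independent and nonnegative with means at most 1, then $\Pr(\kappa(X)\le t)\le t$ for all $t\in[0,1]$.

**Theorem B** (Chi, Sun and Wang [4]). If $X_1,\dots,X_k$ are i.i.d. and nonnegative with mean at most $x\le1/k$, then $\Pr(\sum X_i\ge1)\le\max\{1-(1-x)^k,(kx)^k\}$.

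The passage from fractional covers to tail bounds follows Alon et al. [1]. The idea of combining Theorem A with a volume bound for caps of a simplex is from [7]. Our main new ingredient is the cap bound needed for unequal weights, Proposition 6.

## 2. From Theorem 4 to tilings

The following lemma is a standard use of regularity; compare [2, 10].

**Lemma 5.** Let $\varepsilon>0$ and let $n$ be large. Every $n$-vertex $k$-graph $H$ has a weighting $w:V(H)\to[0,1]$ such that $\sum_vw(v)\le\nu(K,H)+\varepsilon n$, and $\Phi(w|_e)\ge1$ for all but at most $\varepsilon n^k$ edges $e$.

*Proof.* Take $\delta\ll\varepsilon$ and apply the weak regularity lemma [5]. Apart from at most $\delta n$ vertices, $V(H)$ splits into $T$ clusters of equal size $L$, where $1/\delta\le T\le T_0(\delta)$. All but $\delta T^k$ of the $k$-sets of clusters are regular, meaning that passing to subsets of relative size at least $\delta$ changes the density by at most $\delta$.

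Let $R$ consist of the ordered regular $k$-tuples of distinct clusters with density at least $2\delta$. All but $O(\delta n^k)$ edges of $H$ lie across a member of $R$.

Choose $w\ge0$ on the clusters, of minimum total weight $\tau$, subject to $\sum_is_iw(V_i)\ge1$ for all $(V_1,\dots,V_k)\in R$. Then $w\le1$. By duality there are weights $\omega_e\ge0$ on $R$, of total $\tau$, that put load at most 1 on each cluster. Here $e$ puts load $s_i\omega_e$ on its $i$th cluster.

For each $e\in R$, greedily embed $\lfloor(1-\delta)\omega_eL\rfloor$ new disjoint copies of $K$, with the $i$th class in the $i$th cluster of $e$. At least $\delta L$ vertices of each cluster always remain unused. The unused parts of the clusters of $e$ therefore have density at least $\delta$, so the next copy exists by Erdős's theorem [6] that complete $k$-partite $k$-graphs have Turán density zero.

Thus $\nu(K,H)\ge(1-\delta)\tau L-T_0^k$. Give each vertex the weight of its cluster, and give the leftover vertices weight 0. ∎

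We also use *thinning*. Replace each $X_i$ independently by 0 with probability $1-q$. This multiplies the mean by $q$, and it multiplies $\Pr(\Phi\ge1)$ by at least $q^k$.

*Proof of Theorem 1.* Suppose $\nu(F,H)<\alpha n$, so that $\nu(K,H)<\alpha n$. Take $w$ from Lemma 5, and let the $X_i$ be the weights of independent uniformly random vertices. Their mean is at most $\alpha+\varepsilon$. Thinning and Theorem 4 give
$$k!\,(e(H)-\varepsilon n^k)/n^k\le\Pr(\Phi(X)\ge1)\le(1+\varepsilon/\alpha)^k\Theta_k(\alpha).$$
Let $\varepsilon\to0$ and use (1). ∎

*Proof of Theorem 3.* Choose $\eta>0$ with $\alpha'=\alpha+2\eta<1/m$, and take $H$ and $w$ as above with $\varepsilon\ll\eta$. Let $W$ consist of the $\lceil\eta n\rceil$ lightest vertices, and put $a=\max_Ww$. The mean of $(w-a)_+$ is at most
$$\alpha+\varepsilon-(1-\eta)a\le\alpha'-a\le\alpha'(1-ma).$$
In particular $a\le\alpha'<1/m$, and $w'=(w-a)_+/(1-ma)$ has mean at most $\alpha'$.

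By averaging, some $d$-set $J\subseteq W$ lies in at most $\eta n^{k-d}$ of the exceptional edges of Lemma 5. Every other edge $e\supseteq J$ satisfies
$$1\le\Phi(w|_e)\le ma+(1-ma)\Phi(w'|_e),$$
so $\Phi(w'|_e)\ge1$. Since $w'$ vanishes on $J$, this inequality involves only $e\setminus J$ and $s_1,\dots,s_{k-d}$.

We have $\alpha'<1/m\le1/(S_{k-d}+s_{k-d})$. So Theorem 4(b) applies with $k-d$ variables, and gives
$$\deg(J)\le\Theta_{k-d}(\alpha')\,\frac{n^{k-d}}{(k-d)!}+\eta n^{k-d}.$$
Let $\eta\to0$ and use (1). ∎

## 3. Caps of a simplex

Let $k\ge2$ and $N=k+1$. Let $E,E_1,\dots,E_N$ be independent exponential variables of mean 1, and put $D_i=E_i/\sum_lE_l$. Then $D$ is uniform on the simplex. The sum $D_1+\dots+D_i$ is distributed as the $i$th smallest of $k$ uniform points of $[0,1]$, so
$$\Pr(D_1+\dots+D_i\le p)=\beta_{k,i}(p).\tag{2}$$

Fix an irrational $t\in(0,1)$. Irrationality serves only to exclude one degenerate case. For $1\le i\le k$ define $q_i$ and $\gamma_i$ by
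$$\beta_{k,i}(q_i)=t,\qquad\gamma_i=\frac{1-q_i}{N-i}.$$
Let $Q(x)$ be the $t$-quantile of $\sum x_iD_i$.

**Proposition 6.** If $x_1\ge\dots\ge x_k\ge x_N=0$, then
$$Q(x)\ge\sum_{j=1}^k(x_j-x_{j+1})\Big(1-(N-j)\max_{i\le j}\gamma_i\Big).$$

We prove this by bounding a derivative of $Q$. The Lagrange multiplier argument is in the spirit of [16, 17].

### 3.1 Identities

Let $y\in\mathbb R^N$ have both a positive and a negative coordinate. Put $Y=\sum y_iE_i$ and $G(y)=\Pr(Y\le0)$. Let $\phi(z)=\phi_y(z)>0$ be the density of $Y+zE$ at 0. Fourier inversion gives
$$\phi_y(z)=\frac1{2\pi}\int_{\mathbb R}\frac{d\xi}{(1-\mathrm iz\xi)\prod_l(1-\mathrm iy_l\xi)}.$$
Thus $\phi$ is continuous in $(y,z)$. It is $C^1$ where $y$ has at least three nonzero coordinates, and it is smooth in $y$ where all coordinates are nonzero.

Write $g[a,b]=(g(a)-g(b))/(a-b)$, with $g[a,a]=g'(a)$. Where $y$ has at least three nonzero coordinates,
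$$\partial_{y_i}\phi(z)=\phi[y_i,z],\qquad\sum_iy_i\phi[y_i,z]+z\phi'(z)+\phi(z)=0.\tag{3}$$
The first identity comes from differentiating the integral. The second is Euler's relation, since $\phi$ is homogeneous of degree $-1$ in $(y,z)$.

For all $y$ with coordinates of both signs,
$$\partial_{y_i}G=-\phi(y_i),\qquad\sum_iy_i\phi(y_i)=0,\qquad\sum_i\phi(y_i)=k\phi(0).\tag{4}$$
For the first identity, condition on $E_i$, differentiate, and use that $ve^{-v}$ is the density of $E_i+E$. The second is Euler's relation for $G$. The third is (3) at $z=0$, extended by continuity.

Suppose the nonzero coordinates of $y$ are $n_+$ copies of $z>0$ and $n_-$ copies of $-1$. Put $M=n_++n_--1$. Then (2) and (4) give
$$G(y)=\beta_{M,n_+}\Big(\frac1{1+z}\Big),\qquad\frac{\phi(z)}{\phi(0)}=\frac M{n_+(1+z)},\qquad\frac{\phi(-1)}{\phi(0)}=\frac{Mz}{n_-(1+z)}.\tag{5}$$

### 3.2 The key lemma

**Lemma 7.** Let $1\le j\le k$. If $y\in[-1,\infty)^j\times\{-1\}^{N-j}$ and $G(y)=t$, then
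$$\phi(-1)/\phi(0)\le k\max_{i\le j}\gamma_i.$$

*Proof.* On this domain $G$ is continuous, equals 1 if no coordinate is positive, and tends to 0 when a coordinate tends to infinity. So the level set $\{G=t\}$ is compact, and each of its points has coordinates of both signs. Let $y$ maximize $\phi(-1)/\phi(0)$ on it, with maximum $\rho$.

**Step 1: two easy cases.** If $y$ takes only two values and has $i$ positive coordinates, then $i\le j$ and (5) gives $\rho=k\gamma_i$.

Suppose $y$ has just one positive coordinate, say $y_1=z$. On $[0,\infty)$ the density of $Y$ is proportional to $e^{-v/z}$, so $\rho=z/(1+z)$. Also
$$1-t=\prod_{i\ge2}\frac z{z+|y_i|}\ge\rho^k.$$
Hence $\rho\le(1-t)^{1/k}=k\gamma_1$.

From now on, assume that $y$ has at least two positive coordinates and takes at least three values. We derive a contradiction.

**Step 2: first-order conditions.** For a constant $\lambda$ put
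$$\mathcal L(y)=\phi_y(-1)-\rho\phi_y(0)+\lambda G(y),\qquad h(z)=\phi[-1,z]-\rho\phi[0,z]-\lambda\phi(z).$$
Then $\partial_{y_i}\mathcal L=h(y_i)$, and our point maximizes $\mathcal L$ on the level set. Since $\partial_{y_i}G\ne0$, we can choose $\lambda$ so that $h(y_i)=0$ whenever $y_i>-1$.

Using $\phi(-1)=\rho\phi(0)$, we find
$$z(z+1)h(z)=\phi(-1)\psi(z),\tag{6}$$
where
$$\psi=1-\chi\phi,\qquad\chi(z)=\frac{\rho(z+1)-z+\lambda z(z+1)}{\phi(-1)}.$$
So $\psi$ vanishes at 0 and at every $y_i$.

Let $B$ be the coefficient of $z^2$ in $\chi$. Summing $\chi(y_i)\phi(y_i)=1$ over $i$ and using (4) gives
$$B\sum_iy_i^2\phi(y_i)=1.\tag{7}$$
Hence $B>0$, and we may write $\chi(z)=A+B(z-\zeta)^2$.

By (4) and (7), $\sum_iy_i\phi(y_i)\chi[y_i,z]=1$. Combine this with (3) and the product rule
$$-\psi[y_i,z]=\chi(z)\phi[y_i,z]+\phi(y_i)\chi[y_i,z].$$
The result is
$$\sum_iy_i\psi[y_i,z]+z\psi'(z)+\psi(z)=-z\chi'(z)\phi(z).\tag{8}$$
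Put $\Pi(z)=z\prod_i(1-y_i/z)$. Away from 0 and the $y_i$, equation (8) says
$$(\Pi\psi)'=-\Pi\chi'\phi.\tag{9}$$
Rolle's theorem now gives:

$(*)$ If two consecutive distinct values of $y$ are both positive or both negative, then $\zeta$ lies strictly between them.

**Step 3: no coordinate is zero.** Suppose one is. Then $h(0)=0$, so $\psi'(0)=0$ by (6). Divide (8) by $z$ and let $z\to0$. This gives $\chi'(0)=0$, so $\zeta=0$.

By $(*)$, the nonzero coordinates are then $n_+\ge2$ copies of some $z>0$ and $n_-$ copies of $-1$. We have $\chi(z)-\chi(0)=z^2(\chi(-1)-\chi(0))$, and $\chi=1/\phi$ at these three points. Substituting (5) gives $(n_+-1)z=n_--1$. Then $t=G(y)$ is rational by (5), a contradiction.

It now follows from $(*)$ that $y$ takes exactly three values $a,b,c$. We name them so that $a,b,\zeta$ have the same sign, $|b|<|\zeta|<|a|$, and $c$ has the opposite sign. The middle value is $b$ and the smallest is $-1$. Call the largest $z_1$. Write $n_z$ for the multiplicity of a value $z$.

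Note that $\zeta>-1$. Also (7) gives $\chi(a)=1/\phi(a)\ge Ba^2>B(a-\zeta)^2$, so $A>0$.

**Step 4: second-order conditions.** Put $r(z)=z/(z-\zeta)$, so that $r(b)<0<r(z_1)$. For $z\in\{b,z_1\}$, equation (8) gives $(n_z+1)\psi'(z)=-\chi'(z)\phi(z)$. By (6),
$$h'(z)=-\frac{2B\phi(-1)\phi(z)}{(n_z+1)(z+1)r(z)}.\tag{10}$$

By (3), the Hessian of $\mathcal L$ in the coordinates exceeding $-1$ is
$$\partial_{y_i}\partial_{y_l}\mathcal L=(1+\delta_{il})\,h[y_i,y_l].$$
It must be negative semidefinite on the vectors $v$ with $\sum v_i\phi(y_i)=0$.

If $n_b\ge2$, move two coordinates equal to $b$ at rates $1$ and $-1$. The Hessian takes the value $2h'(b)>0$, which is impossible. So $n_b=1$.

Now move all coordinates equal to $z_1$ at rate $1/(n_{z_1}\phi(z_1))$, and move $b$ at rate $-1/\phi(b)$. Since $h[b,z_1]=0$, formula (10) shows that the Hessian takes the value
$$-2B\phi(-1)\Big(\frac1{T_{z_1}}+\frac1{T_b}\Big),\qquad\text{where }T_z=n_z\phi(z)(z+1)r(z).$$
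As $T_{z_1}>0>T_b$, we must have $T_{z_1}+T_b\le0$.

On the other hand, by (4), (7) and the relation $A\phi(y_i)=1-B(y_i-\zeta)^2\phi(y_i)$,
$$\begin{aligned}T_{z_1}+T_b&=\sum_i\phi(y_i)(y_i+1)r(y_i)=(1+\zeta)\sum_i\phi(y_i)r(y_i)\\&=\frac{1+\zeta}A\Big(\sum_ir(y_i)-1\Big)=-\frac{1+\zeta}A\cdot\frac{\zeta\Pi'(\zeta)}{\Pi(\zeta)}.\end{aligned}$$
Therefore
$$\zeta\Pi'(\zeta)/\Pi(\zeta)\ge0.\tag{11}$$

**Step 5: the contradiction.** Since $\chi>0$, equation (9) gives $(\Pi\psi/\chi)'=-\Pi\chi'/\chi^2$. Hence
$$\int_b^a\frac{|\Pi(z)|\,(z-\zeta)}{(A+B(z-\zeta)^2)^2}\,dz=0.\tag{12}$$
Both (11) and (12) are preserved when $a,b,c,\zeta$ all change sign. So we may assume $c<0<b<\zeta<a$. On $(b,a)$ we have
$$|\Pi(z)|=(z-b)(a-z)^{n_a}(z-c)^{n_c}z^{-n_a-n_c}.$$

Put $v_z=1/|\zeta-z|$ for $z\in\{a,b,c,0\}$. Then $v_0>v_c$, and (11) reads
$$v_b\ge n_av_a+n_av_0+n_c(v_0-v_c).$$
In particular $v_b>v_a$, that is, $2\zeta-b<a$.

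Fix $0<x<\zeta-b$. The function $g(v)=\log\frac{1+xv}{1-xv}$ is increasing and convex on $[0,v_b]$, with $g(0)=0$. Superadditivity and then convexity give
$$\begin{aligned}g(v_b)&\ge n_ag(v_a)+(n_a-1)g(v_0)+g\big(v_0+n_c(v_0-v_c)\big)\\&\ge n_ag(v_a)+n_ag(v_0)+n_c\big(g(v_0)-g(v_c)\big).\end{aligned}$$
This says exactly that $|\Pi(\zeta+x)|\ge|\Pi(\zeta-x)|$.

So the part of the integral (12) over $[b,2\zeta-b]$ is nonnegative. The part over $[2\zeta-b,a]$ is positive. This contradicts (12). ∎

*Proof of Proposition 6.* For $x\ne0$, the quantile is determined by $G(y)=t$, where $y=x/Q(x)-(1,\dots,1)$. By (4) and the implicit function theorem,
$$\partial_{x_i}Q=\frac{\phi_y(y_i)}{k\phi_y(0)},$$
and these $N$ derivatives sum to 1.

Build $x$ from 0 in stages $j=1,\dots,k$. In stage $j$, raise the first $j$ coordinates together by $x_j-x_{j+1}$. The last $N-j$ coordinates are zero throughout this stage. So $Q$ grows at rate
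$$1-(N-j)\frac{\phi_y(-1)}{k\phi_y(0)}\ge1-(N-j)\max_{i\le j}\gamma_i,$$
by Lemma 7. Integrate, using $Q(x)\to0$ as $x\to0$. ∎

## 4. Proof of Theorem 4 in cases (b)–(e)

For $k=1$ the theorem is Markov's inequality, so let $k\ge2$. For $1\le\ell\le k$ put $a_\ell=\Pr(D_1+\dots+D_\ell\ge\ell u)$. We first show that for every $0<\alpha<1/m$,
$$\Pr(\Phi(X)\ge1)\le\max\{\Theta_k(\alpha),a_1,\dots,a_k\}.\tag{13}$$

Let $t<1$ be irrational and larger than the right side. Then $q_i\ge\alpha S_i$. Also
$$\Pr\big(D_{i+1}+\dots+D_N\ge(N-i)\gamma_i\big)=t>a_{N-i},$$
so $\gamma_i\le u$. Thus the concave sequence $j\mapsto1-\alpha S_j-(N-j)\gamma_i$ is nonnegative at $j=i$ and at $j=k$. It is therefore nonnegative for all $i\le j\le k$.

For $x$ as in Proposition 6, we get
$$Q(x)\ge\sum_j(x_j-x_{j+1})\alpha S_j=\alpha\Phi(x_1,\dots,x_k).$$
So $\Phi(X)\ge1$ implies $\kappa(X/\alpha)\le t$. Theorem A bounds the probability of this event by $t$. Letting $t$ decrease proves (13).

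**Case (b).** Here $u\ge\alpha s_k$, so $1-\alpha S_i\le(N-i)u$. By (2), $a_{N-i}\le\beta_{k,i}(\alpha S_i)$ for every $i$. Now apply (13).

**Case (c).** We have $a_1=(1-u)^k\le\Theta_k(\alpha)$. So it suffices to show $a_{\ell+1}\le a_\ell$ for $1\le\ell<k$. We may assume $(\ell+1)u<1$, since otherwise $a_{\ell+1}=0$.

Put $r=k-\ell$ and $\theta=u/(1-\ell u)<1$. Then $(r+1)\theta\ge Nu\ge4/3$. The density of $D_1+\dots+D_{\ell+1}$ is $r\binom k\ell v^\ell(1-v)^{r-1}$. Integrating it over $[\ell u,(\ell+1)u]$ and using (2) gives
$$\frac{a_\ell-a_{\ell+1}}{\Pr(\mathrm{Bin}(k,\ell u)=\ell)}=\int_0^1\Big(1+\frac x\ell\Big)^\ell r\theta(1-\theta x)^{r-1}dx-1.$$
Since $(1+x/\ell)^\ell\ge1+x$, the right side is at least
$$\frac{1-(1-\theta)^{r+1}}{(r+1)\theta}-2(1-\theta)^r.$$
This is nonnegative exactly when
$$(1-\theta)^{-r}\ge1+(2r+1)\theta.\tag{14}$$

The left side of (14) is convex in $\theta$, and equality holds at $\theta=0$. So it suffices to check $\theta=4h/3$, where $h=1/(r+1)$. For $r=1,2,3$ the inequality reads $3\ge3$, $\frac{81}{25}\ge\frac{29}9$ and $\frac{27}8\ge\frac{10}3$.

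For $h\le1/5$, the logarithm of the left side is at least
$$(1-h)\Big(\frac43+\frac89h+\frac{64}{81}h^2\Big)\ge\frac43-\frac h2\ge\frac{13}{10}-\frac h3.$$
The logarithm of the right side is $\log\frac{11-4h}3\le\log\frac{11}3-\frac{4h}{11}<\frac{13}{10}-\frac h3$. This proves (14).

**Case (d).** Averaging over permutations gives $\Phi(x)\le\frac mk\sum x_i$. So Theorem B gives
$$\Pr(\Phi(X)\ge1)\le\max\{(1-u)^k,\ 1-(1-1/k)^k\}.$$
We have $(1-1/k)^k\ge\frac k{3(k+1)}\ge ku$. The first inequality is checked directly for $k=3,4,5$, and for $k\ge6$ its left side exceeds $1/3$. Since $(1-u)^k\ge1-ku$, the maximum equals $(1-u)^k\le\Theta_k(\alpha)$.

**Case (e).** Put $u_0=4/(3N)$ and $\alpha_0=(1-u_0)/m$. By (c) we may assume $\alpha>\alpha_0$. For $i<k$, Markov's inequality gives
$$\beta_{k,i}(\alpha_0S_i)\le\frac{k\alpha_0S_i}{i}\le\frac{k\alpha_0S_{k-1}}{k-1}\le\frac{k(1-u_0)}{4(k-1)}\le\frac14.$$
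Also $-k\log(1-u_0)\le ku_0/\sqrt{1-u_0}\le4/3<\log4$. Hence $\Theta_k(\alpha_0)=(m\alpha_0)^k$. Thinning with $q=\alpha_0/\alpha$ and applying (c) at $\alpha_0$ gives $\Pr(\Phi(X)\ge1)\le(m\alpha)^k$. ∎

## 5. Proof of Theorem 4 for $k=3$

The decomposition of the law below appears for equal weights in [4]. Counting over triples of tiles follows [10].

Regard the common random variable as a function $w$ on a finite probability space $\Omega$ with positive masses. We use induction on $|\Omega|$, for all $s_i$ and all $0\le\alpha<1/m$. Say that a triple *succeeds* if $\Phi\ge1$ and *fails* otherwise, and let $P$ be the success probability. If $|\Omega|=1$ or $\alpha=0$, then $P=0$. So assume $P>0$.

### 5.1 Reductions

Increase $s_3$ until $(m\alpha)^3=\Theta_3(\alpha)$. This leaves $\Theta_3(\alpha)$ unchanged and does not decrease $P$. Rescale so that $m=1$, and write
$$(s_1,s_2,s_3)=(x,y,z),\qquad r=x+y,\qquad\lambda=3(1-\alpha)/\alpha.$$
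We must prove $P\le\alpha^3$. The inequalities $\beta_{3,2}(r\alpha)\le\alpha^3$ and $\beta_{3,1}(x\alpha)\le\alpha^3$ rearrange to
$$\lambda r^2\le3z^2-2z^3,\qquad\lambda x\,(2-x+\lambda/3)\le(1-x)^3.\tag{15}$$

Replace $w$ by a nonnegative function of least mean $\bar\alpha\le\alpha$, subject to
$$xw(v_1)+yw(v_2)+zw(v_3)\ge1$$
for all ordered triples that originally succeeded. This does not decrease $P$, and now $w\le1/x$.

Suppose first that $q=\Pr(w=1/x)>0$. Conditioning on $w<1/x$ gives a smaller space, with mean $\alpha'\le\bar\alpha$ and success probability $P'$. We have
$$1-x\bar\alpha=(1-q)(1-x\alpha'),\qquad1-P=(1-q)^3(1-P').$$

By (2) and the Brunn–Minkowski inequality, $(1-\beta_{3,i}(p))^{1/3}$ is concave in $p$. So
$$\sigma_i(v)=\frac{(1-\beta_{3,i}(S_iv))^{1/3}}{1-xv}$$
attains its minimum on $[0,\bar\alpha]$ at an endpoint. Moreover $\sigma_i(0)=1$ and $\sigma_1\equiv1$. By induction,
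$$\frac{(1-P)^{1/3}}{1-x\bar\alpha}=\frac{(1-P')^{1/3}}{1-x\alpha'}\ge\min_i\sigma_i(\alpha')\ge\min_i\sigma_i(\bar\alpha).$$
This gives $P\le\Theta_3(\bar\alpha)\le\Theta_3(\alpha)$.

So assume $w<1/x$ everywhere. A *tile* is a triple $A=(a_1,a_2,a_3)$ with
$$1/x>a_1\ge a_2\ge a_3\ge0,\qquad xa_1+ya_2+za_3=1.$$
To *sample* from $A$, choose $a_1,a_2,a_3$ with probabilities $x,y,z$.

An optimal dual solution of the linear program above puts total weight $\bar\alpha$ on triples whose constraint holds with equality. The values of such a triple form a tile, after permuting positions with equal $s_i$. By complementary slackness, these triples use up the whole mass of every point with $w>0$.

Hence $w$ is distributed as 0 with probability $1-\bar\alpha$, and otherwise as a sample $Z$ from a random tile. Raising $\bar\alpha$ to $\alpha$ in this description can only increase $P$. A triple with two zeros fails, so for independent copies $Z_1,Z_2,Z_3$ of $Z$,
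$$P\le\alpha^3\Big(\Pr(\Phi(Z_1,Z_2,Z_3)\ge1)+\lambda\Pr(\Phi(Z_1,Z_2,0)\ge1)\Big).$$

For independent samples $a,b,c$ from tiles $A,B,C$, put
$$L_{AB}=\Pr(\Phi(a,b,0)\ge1),\qquad U=\Pr(\Phi(a,b,c)<1).$$
Averaging the following lemma over three independent random tiles gives $P\le\alpha^3$.

### 5.2 Three tiles

**Lemma 8.** For any tiles $A,B,C$, we have $U\ge\frac\lambda3(L_{AB}+L_{AC}+L_{BC})$.

*Proof.* Put $d_A=ya_2+za_3=1-xa_1>0$. Every tile has $a_3\le1$ and $ra_2+za_3\le1$. Call $A,B$ *twins* if $A=B$ and $a_3=0$. Call $(a_i,b_j)$ *linked* if $(a_i,b_j,0)$ succeeds.

A linked pair has $a_i+b_j\ge2/r$. If $i,j\ge2$, this forces $A=B=(1/r,1/r,0)$.

If $(a_1,b_j)$ is linked, then $d_A\le yb_j$. So if $(a_1,b_2)$ and $(a_2,b_1)$ are both linked, then
$$d_A\le yb_2\le d_B\le ya_2\le d_A,$$
and again $A,B$ are twins.

Thus for non-twins, either all linked pairs use $a_1$ or all use $b_1$. It follows that:

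- for non-twins, $L_{AB}\le x$, and $L_{AB}\le xr$ unless $(a_1,b_3)$ or $(a_3,b_1)$ is linked;
- for twins, $L_{AB}\le r^2$, since a pair containing 0 is not linked.

**Case 1: all three tiles are twins.** Triples with at least two zeros fail. By (15), $U\ge3z^2-2z^3\ge\lambda r^2$.

**Case 2: exactly one pair, say $A,B$, are twins.** Counting failures that use $a_3$ or $b_3$ gives
$$U\ge z^2+2z(r-L_{AC})\ge z^2+2yz.$$
By (15), $\lambda x\le(y+z)^3/(1+y+z)\le z^3+3yz$. Hence $\frac\lambda3(r^2+2x)\le z^2+2yz\le U$.

**Case 3: there are no twins.** If all three tiles equal $(1,1,1)$, no pair is linked and we are done. Otherwise we claim that, of any two complementary index triples in $\{2,3\}^3$, at least one fails.

The triple $(a_3,b_3,c_3)$ fails. By symmetry it remains to consider $(a_2,b_2,c_3)$ and $(a_3,b_3,c_2)$. Put $\xi=1-(a_3+b_3)/2$ and $\eta=1-c_3$. These are nonnegative and not both zero. If both triples succeed, then
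$$1\le r\,\frac{a_2+b_2}2+zc_3\le1+z(\xi-\eta),$$
$$1\le xc_2+(y+z)(1-\xi)\le1+\frac{xz}r\eta-(y+z)\xi.$$
So $\eta\le\xi$ and $(y+z)\xi\le z\eta$. This forces $\xi=\eta=0$, which proves the claim.

Thus at least four of the eight index triples fail. Failure is preserved when an index 2 is changed to 3, and $z\ge y$. Therefore
$$U\ge\tfrac12(1-x)^3.$$

Suppose some pair of tiles has $L\le xr\le2x/3$. Then it suffices to show $\frac89\lambda x\le\frac12(1-x)^3$. If $\lambda\ge1/3$, this follows from (15), since $2-x+\lambda/3\ge16/9$. If $\lambda<1/3$, it follows from $x\le1/3$.

Otherwise, each pair of tiles has a link between a first and a third entry. If $(a_1,b_3)$ is linked, then $d_A\le yb_3\le d_B/2$. So after ordering the tiles with $d_A\le d_B\le d_C$, both $(a_1,b_3)$ and $(b_1,c_3)$ are linked. This gives $a_2\le b_3$ and $b_2+b_3\le c_3\le1$. In particular $a_2\le b_3\le1/2$.

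Hence $(a_2,b_2,c_3)$ fails. So does $(a_2,b_3,c_2)$, because $xc_2\le x/r\le1/2$. Therefore every index triple in $\{2,3\}^3$ that uses $b_3$ or $c_3$ fails. By (15),
$$U\ge\tfrac34(1-x)^3\ge\lambda x.$$
This proves the lemma and completes the proof of Theorem 4. ∎
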